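# Weight, energy and width of magnons in diluted ferromagnets: the case of exponentially decaying exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature magnon spectral function of a strongly diluted Heisenberg ferromagnet whose exchange decays exponentially with range $\lambda$, in dimension $d\ge3$. Let $r$ be the distance at which the exchange equals $Dq^2$, where $D$ is the spin stiffness. Let $\theta(r)$ be the fraction of spins in the infinite cluster formed by bonds shorter than $r$. We prove that, for $r$ above the percolation radius, the magnon line becomes a Lorentzian of weight $\theta(r)$, energy $Dq^2/\theta(r)$ and relative half width $\pi\lambda\theta'(r)/\theta(r)$. The remaining weight is given by the form factor of the finite clusters. The region of the Brillouin zone in which magnons carry a substantial weight is therefore exponentially small in the distance between impurities. In the outer part of this region the dispersion is not quadratic, and the damping does not follow the Rayleigh $q^5$ law.

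PACS numbers: 75.10.-b, 75.30.Ds, 75.50.Pp

Dilution changes a ferromagnet most deeply when the exchange is short ranged on the scale of the distance between magnetic atoms. The couplings of neighbouring spins then spread over many orders of magnitude, and no expansion around an average crystal is available. Dilute alloys of palladium with iron or cobalt are classical examples [2,3], and magnetic semiconductors raise similar questions. For Ga$_{1-x}$Mn$_x$As, Bouzerar [1] found numerically, within the self-consistent local random phase approximation (SC-LRPA), that magnons survive only near the zone centre. He showed that the moments of the spectral function give neither their energy nor their width, and he suggested that the momentum cut-off is related to the percolation correlation length.

Other work on such magnets concerns mainly the limit $q\to0$ at fixed concentration. For exponential exchange, Ginzburg, Korenblit and Shender [2] obtained a quadratic dispersion with damping $q^2\omega^{3/2}\propto q^5$. Korenblit and Shender [3] estimated the stiffness from percolation theory and stressed the role of weakly bound spins. Numerical studies found a width $q^5$ in three dimensions [4] and $q^4$ in two [5], and confirmed that the lowest modes are coherent [6]. For the same matrix, Amir *et al.* [7] argued that plane waves set in beyond a percolation length and carry only the mass of the percolating cluster. The rigorous results are an invariance principle for the associated random walk [8] and the exponential order of its diffusion constant [9]. To our knowledge the weight and shape of the line at strong dilution have not been determined.

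In this letter we obtain them, with proofs. The first part states the results. The second constructs a long spin wave on the rigid part of the network. The third couples this wave to the weakly bound clusters, and the last compares the outcome with earlier work. Several ideas are borrowed. The ratio of conductivity to $\theta$ is the classical stiffness of a diluted nearest-neighbour magnet [10]. Frequency-dependent masses are familiar from high-contrast homogenization [11]. The variance method follows [12], and the decomposition into ponds comes from invasion percolation [13].

The spins occupy the points of a Poisson process $\xi$ of density $n_0$ in $\mathbb R^d$, $d\ge3$, with a ferromagnetic Heisenberg coupling $J(r)\propto e^{-r/\lambda}$. We measure lengths in units of $n_0^{-1/d}$ and choose the energy unit so that
$$J(r)=e^{-sr},\qquad s=n_0^{-1/d}/\lambda .$$
Strong dilution means $s\to\infty$. The one-magnon states are governed exactly by
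$$(Hf)(x)=\sum_{y\in\xi}J(|x-y|)\,[f(x)-f(y)],\tag{1}$$
which is also the SC-LRPA matrix at zero temperature.

We write $\mathbb E_0$ and $P_0$ for averages with an impurity at the origin. By isotropy we take the wave vector along the first axis and put $e_q(x)=e^{iqx_1}$. A Bloch field is a function $f(x;\xi)$ that acquires the factor $e_q(a)$ when $x$ and $\xi$ are both translated by $a$. For $q=0$ we call it stationary. Its norm and energy are
$$\|f\|^2=\mathbb E_0|f(0)|^2,\qquad \mathcal E(f)=\tfrac12\mathbb E_0\sum_yJ(|y|)\,|f(y)-f(0)|^2 .$$
The averaged spectral function $A_q(d\omega)$ is the spectral measure of $e_q$ for $H$, and has total weight one. If $X_\tau$ is the random walk from the origin with jump rates $J$, then
$$\int e^{-\tau\omega}A_q(d\omega)=\mathbb E_0\,e_q(X_\tau).\tag{2}$$
The disorder seen from this walk is stationary in time [8]. The stiffness at $q\to0$ is the conductivity of the network [8–10],
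$$D=\inf\{\mathcal E(x_1+\varphi):\ \varphi\text{ real, bounded and stationary}\}.\tag{3}$$

The $t$-graph joins impurities at distance at most $t$. Let $C_t$ be the cluster of the origin, $\theta(t)=P_0(|C_t|=\infty)$, and $r_c$ the percolation radius. Define $r=r(q)$ by
$$Dq^2=e^{-sr}.$$

**Theorem 1.** *As $s\to\infty$, $\ln D=-sr_c+o(s)$, so that $r=r_c+\frac2s\ln\frac1q+o(1)$. Uniformly for $r$ in compact subsets of $(r_c,\infty)$, there are energies*
$$\omega_q=(1+o(1))\frac{Dq^2}{\theta(r)},\qquad \Gamma_q=\frac{\pi\theta'(r)}{s\,\theta(r)}\,\omega_q\tag{4}$$
*such that, for all fixed $a<b$,*
$$A_q\big([\omega_q+a\Gamma_q,\ \omega_q+b\Gamma_q]\big)=\frac{\theta(r)}{\pi}\int_a^b\frac{dy}{1+y^2}+o(1).\tag{5}$$

The estimate of $\ln D$ is the known critical-path law [3,9], which we recover along the way. The rest of the spectrum is described by the cluster form factor
$$F_q(t)=\mathbb E_0\Big[\,|C_t|^{-2}\Big|\sum_{x\in C_t}e_q(x)\Big|^2;\ |C_t|<\infty\Big].$$

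**Theorem 2.** *Fix $t>0$, $t\ne r_c$, and let $q$ depend on $s$. If $t>r_c$, assume $\limsup r(q)<t$. Then*
$$A_q([0,e^{-st}])=F_q(t)+o(1).$$
*In particular, if $q\ge e^{-o(s)}$, then $\sup_{\omega>0}A_q([\omega,2\omega])\le\theta(r_c)+o(1)$.*

The number $\theta(r_c)$ is expected to be zero, but we do not use this. The proofs rely on the following standard facts.

(F1) For $t<r_c$, the diameter of $C_t$ has an exponential tail [14].

(F2) For $t>r_c$ the infinite cluster is unique [14], and $\theta$ is smooth, with $\theta'>0$ by the Margulis–Russo formula [15].

(F3) Fix $\delta>0$ and $A\ge1$. Let $L$ be large and $r_c+\delta\le t\le2\sqrt L$. Except with probability $e^{-c\sqrt L}$, the $t$-graph in a cube of side $AL$ has a cluster that comes within $t$ of every face, and no other cluster of diameter above $L/2$.

For fixed $t$, (F3) is Proposition 10.13 of [14]. Uniformity in $t$ follows from the usual block renormalization, which needs only one block size at which the crossing and uniqueness event is sufficiently likely. That probability is continuous in $t$, so compactness covers bounded $t$. For large $t$ a block of side $Ct$ works, since all its cells of side $t/C$ are occupied with probability tending to one. Applying (F3) on dyadic scales gives $P_0(k<\operatorname{diam}C_t<\infty)\le Ce^{-c\sqrt k}$, locally uniformly in $t>r_c$.

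(F4) Poisson functionals obey the Mecke formula $\mathbb E\sum_{y\in\xi}V(y,\xi)=\int\mathbb E V(y,\xi\cup y)\,dy$ and the Poincaré inequality $\operatorname{Var}V\le\int\mathbb E|V(\xi\cup y)-V(\xi)|^2dy$ [16].

We now construct the spin wave on the rigid part of the network. Fix $\kappa>0$, let $s$ be large, and consider any $q\le e^{-\kappa s}$. Put $\ell=\ln(1/q)$, $J_c=e^{-sr_c}$ and $r_\pm=r_c\pm\delta$. We write $X\lesssim Y$, or $X=\tilde O(Y)$, for
$$|X|\le C'\ell^Ce^{Cs\delta}\,Y,$$
where $C$ depends only on $d$, and $C'$ on $d,\delta,\kappa$. We choose $\delta$ so small that the finitely many such prefactors below are all less than $q^{-1/100}$.

We work on a torus of side $R\in(2\pi/q)\mathbb N$ with $\ln R\simeq\ell^{10/3}$. It is divided into $n^d$ cubes $Q_i$ of side $L\simeq\ell^{10}$, with centres $o_i$, and bonds longer than $L$ are deleted. The walks on the torus and in $\mathbb R^d$ can be coupled until one makes a jump longer than $L$ or travels a distance $R/4$. By stationarity, up to time $\tau$ the mean path length is at most $C\tau$ and the mean number of long jumps is at most $C\tau e^{-sL/2}$. Hence
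$$\text{the right side of (2) changes by at most }C\tau/R\text{ on passing to the torus.}\tag{6}$$

Call *levels* the radii $r_++j/s$, $j=0,1,\dots$, up to the first one above $\sqrt L$. Let $B(t)$ be the set of points whose $t$-cluster has diameter above $L/2$, and put $B=B(r_+)$. Membership of $B(t)$ is decided within distance $L$. A configuration is *good* if the following hold.

- Each cube contains at most $L^{d+1}$ points and meets $B$.
- All $r_-$-clusters have diameter at most $L$.
- At each level $t$, two points of $B(t)$ at distance at most $10dL$ are joined by a $t$-path staying within $CL$ of them.
- At the last level, $B(t)$ contains every point.

By (F1) and (F3), bad configurations have probability at most $e^{-c\ell^5}$. This is smaller than any power of $1/R$, and we omit their contribution to bounded quantities. On the torus, $\langle f,h\rangle=\mathbb E[R^{-d}\sum_x\bar fh;\text{ good}]$, and $\mathcal E$ is normalized in the same way.

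Let $W(f)=\sum_{\rm bonds}J|\nabla f|^2$, where $\nabla f$ is the difference across a bond. Let $W_x(f)$ be the part of this sum within distance $CL$ of $x$. The Cauchy–Schwarz inequality along a path gives, in a good configuration,
$$|f(x)-f(y)|^2\le L^C\,W_x(f)/J(t).\tag{7}$$
This holds if $x,y\in B(t)$ are within distance $10dL$, or if they lie in the same $t$-cluster outside $B(t)$. Let $b_i$ be the point of $B\cap Q_i$ nearest to $o_i$. We write $f_i=f(b_i)$, and $f^\flat(x)=f_i$ for $x\in Q_i$.

**Lemma 1.** *In a good configuration, the walk from any point $x$ first hits $B$ within distance $L^C$ of $x$, except with probability $e^{-L}$.*

*Proof.* For $y\notin B$, let $t(y)$ be the first level with $y\in B(t(y))$. Call its cluster at the preceding level its *pond*. The ponds partition the complement of $B$ and have diameter at most $L/2$. A bond from $y$ that leaves its pond has $J\le eJ(t(y))$.

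Let $p(y)$ be the probability that the walk from $y$ first hits $B$ at distance above $\Lambda$ from $x$. It is harmonic off $B$, and vanishes on $B$ within distance $\Lambda$ of $x$. Let $W^{(k)}$ be its energy in the ball of radius $k\le\Lambda-CL$ about $x$, and let $\chi$ be the indicator of the ponds meeting that ball. Testing $Hp=0$ against $\chi p$ gives
$$W^{(k)}\le\sum J(|y-y'|)\,p(y)p(y'),$$
where the sum runs over bonds between a pond with $\chi=1$ and one with $\chi=0$. These bonds lie within $2L$ of the sphere of radius $k$. By (7), $J(t(y))p(y)^2\le L^CW_y(p)$, because $p$ vanishes at a nearby point of $B$. Thus $W^{(k)}\le L^C(W^{(k+CL)}-W^{(k-CL)})$, which implies
$$W^{(k-CL)}\le(1-L^{-C'})\,W^{(k+CL)}.$$
We iterate from $W^{(\Lambda)}\le L^C\Lambda^d$ and apply (7) at $x$. This gives $p(x)^2\le L^C\Lambda^d\exp(2s\sqrt L-\Lambda/L^C)$. Take for $\Lambda$ a large power of $L$. ∎

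Put $\varepsilon=\varepsilon_q=J_cq^{15/8}$, and let $v$ solve
$$(H+\varepsilon1_B)v=\varepsilon1_Be_q .\tag{8}$$
Then $|v|\le1$, and $v$ minimizes $\mathcal E(v)+\varepsilon\|1_B(v-e_q)\|^2$. The minimum is $\Phi=\varepsilon\langle e_q,1_B(e_q-v)\rangle$. Let $\theta_B=\|1_B\|^2$, so that $\theta_B\gtrsim1$.

**Lemma 2.** *We have $J_cq^2\lesssim\Phi\lesssim J_cq^2$, and*
$$\|v-e_q\|\lesssim q^{1/8},\qquad \|Hv-(\Phi/\theta_B)1_Be_q\|\lesssim J_cq^{17/8}.$$

*Proof.* Freezing $e_q$ at one point of each $r_-$-cluster gives a trial function which shows that $\Phi\lesssim J_cq^2$.

Let $V_i=v_i\,\overline{e_q(o_i)}$ in good configurations, and $V_i=0$ otherwise. Its mean $\alpha$ and its variance do not depend on $i$. We bound the variance by (F4). Add a point $y$, and mark the new quantities by a prime. We may assume that both configurations are good. On the old points, $v'-v=Gf$, where $G=(H+\varepsilon1_B)^{-1}$ and
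$$f(x)=\varepsilon1_{B'\setminus B}(x)\,(e_q-v')(x)-J(|x-y|)\,[v'(x)-v'(y)].$$
This source is supported within $2L$ of $y$.

A bond near $y$ that is longer than $r_-$ carries a current $J|\nabla v'|\le(J(r_-)W_y(v'))^{1/2}$. A shorter bond lies in an $r_-$-cluster. Sum the real part of (8) over those points of the cluster where $\operatorname{Re}v'$ is at least its larger value on that bond. All currents from this set to the rest of the cluster have the same sign. The current in the bond is therefore bounded by the sources in the cluster plus the currents in the bonds leaving it. The imaginary part is treated in the same way, and we get
$$\sum_x|f(x)|\lesssim(J_cW_y(v'))^{1/2}+\varepsilon.\tag{9}$$

Next let $h=G\delta_b\ge0$ with $b\in B$. Then $\varepsilon\sum_Bh=1$ and $W(h)\le h(b)$. On the discrete torus of cubes the effective resistance is bounded, since $d\ge3$. With (7) this gives $h(b)\lesssim(W(h)/J_c)^{1/2}+1/J_c$. Hence $W(h)\lesssim1/J_c$, and $\sum_{i\sim j}|h_i-h_j|^2\lesssim J_c^{-2}$. Nash's inequality,
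$$\sum_i h_i^2\le C\Big(\sum_{i\sim j}|h_i-h_j|^2\Big)^{\frac d{d+2}}\Big(\sum_ih_i\Big)^{\frac4{d+2}}+Cn^{-d}\Big(\sum_ih_i\Big)^2,$$
now yields
$$\sum_ih_i^2\lesssim J_c^{-2}(J_c/\varepsilon)^{4/5}=J_c^{-2}q^{-3/2}.\tag{10}$$
For $x\notin B$, the restriction of $G\delta_x$ to $B$ is the average of the $G\delta_b$ over the hitting distribution of $B$ from $x$. So (10) holds for $G\delta_x$ too.

The point $b_i$ changes only in a bounded number of cubes near $y$, and there we use (7). Combining (9) and (10),
$$\sum_i|V_i'-V_i|^2\lesssim q^{-3/2}\big[W_y(v')/J_c+(\varepsilon/J_c)^2\big].$$
By the Mecke formula, $\int\mathbb E\,W_y(v')\,dy\lesssim R^d\mathcal E(v)\lesssim R^dJ_cq^2$. Hence $\operatorname{Var}V_i\lesssim q^{1/2}$, and (7) gives $\|1_B(v-\alpha e_q)\|\lesssim q^{1/4}$.

It follows that $\Phi=\varepsilon\theta_B(1-\alpha)+\tilde O(\varepsilon q^{1/4})$, so $|1-\alpha|\lesssim q^{1/8}$. Since $Hv=\varepsilon1_B(e_q-v)$, this proves the bound on $Hv$. It also proves the bound on $v-e_q$ on $B$, and Lemma 1 extends the latter to all points, because $v$ is harmonic off $B$.

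Finally, the Fourier coefficient of $(v_i)$ at wave vector $q$ has mean $\alpha$, with $|\alpha|\ge\frac12$. Parseval's identity and (7) give $\Phi\ge\mathcal E(v)\gtrsim J_cq^2$. ∎

**Lemma 3.** $\Phi=Dq^2+\tilde O(J_cq^{2+1/32})$.

*Proof.* In the infinite system, define
$$\Psi(q,\varepsilon')=\min_f\big\{\mathcal E(f)+\varepsilon'\|f-e_q\|^2\big\}=\varepsilon'\,\mathbb E_0[1-\cos(qX_{\tau,1})],$$
where $\tau$ is an independent exponential time of rate $\varepsilon'$ and $X_{\tau,1}$ is the first coordinate. By (6), $\Psi$ is within $C/R$ of its torus version. For $\varepsilon'\ge\varepsilon_q$ the latter is at least $\Phi$. Using $v$ as a trial function,
$$\Psi(q,\varepsilon')=\Phi+\tilde O(J_cq^{17/8})\qquad(\varepsilon_q\le\varepsilon'\le4\varepsilon_q).\tag{11}$$

Put $D(q)=\Psi(q,\varepsilon_q)/q^2$. Since $1-\cos2u\le4(1-\cos u)$, (11) gives $D(2q)\le D(q)+\tilde O(J_cq^{1/8})$. The trial fields $e^{iq(x_1+\varphi)}$ show that $\limsup_{q\to0}D(q)\le D$ at fixed $s$. Summing over $q/2,q/4,\dots$ gives $D(q)\le D+\tilde O(J_cq^{1/8})$.

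For the converse, let $f$ be the minimizer at $\varepsilon'=\varepsilon_q$. It satisfies $|f|\le1$ and $\|f-e_q\|\lesssim q^{1/16}$. Let $a(x)$ be $q$ times the first coordinate of the centre of mass of the $r_-$-cluster of $x$. The field $k=fe^{-ia}$ is stationary, and $\|k-1\|\lesssim q^{1/16}$. Across a bond from $x$ to $y$,
$$\operatorname{Im}[e^{-ia(x)}\nabla f]=\nabla(a+\operatorname{Im}k)+O\big(|k(y)-1||\nabla a|+|\nabla a|^2\big).$$
Now $\nabla a$ vanishes on bonds shorter than $r_-$. By (F1), $\sum_yJ(|y|)|a(y)-a(0)|^2$ has $L^2(P_0)$ norm at most $CJ(r_-)q^2$. By Cauchy–Schwarz, the error term therefore has energy $\tilde O(J_cq^{2+1/16})$.

The stationary field $(a+\operatorname{Im}k)/q-x_1$ has all moments, so it is admissible in (3) after truncation. Thus $\sqrt{Dq^2}\le\sqrt\Psi+\tilde O\big((J_cq^{2+1/16})^{1/2}\big)$, and the lemma follows. ∎

Since $\delta$ can be taken arbitrarily small, Lemmas 2 and 3 give $\ln D=-sr_c+o(s)$.

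We turn to the weakly bound clusters. From now on $r$ lies in a compact subset of $(r_c,\infty)$, and $\kappa,\delta$ are chosen small accordingly. Then $\ell$ is of order $s$, and $L$ is bounded by a power of $s$. A quantity is *negligible* if it is $O(s^{-K})$ for every $K$. The symbol $\Pi$ stands for a power of $\ln s$. Put $\omega_0=Dq^2=e^{-sr}$ and
$$z=\Omega\,(1+\zeta/s),$$
with $\Omega/\omega_0$ in a compact subset of $(0,\infty)$ and $\zeta$ in a compact subset of the upper half-plane.

Choose $\Delta=s^{-3/4}+O(1/s)$ so that $t=r-\Delta$ is a level. A bond is *resonant* if its length lies in $(r-\Delta,r+\Delta]$. An *island* is a component of the $(r+\Delta)$-graph on the points outside $B(t)$. It is *regular* if it has diameter at most $L_1=\ln^4s$ and at most $L_1^{d+1}$ points. It is *anchored* if a resonant bond joins it to $B(t)$.

On a regular island $I$, consider the functions that are constant on each $t$-cluster and vanish outside $I$. On this space, let $H_I$ be the operator whose quadratic form is the energy of the resonant bonds touching $I$. Let $w$ solve $(H_I-z)w=1$. Define
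$$Y=\begin{cases}1&\text{on }B(t),\\1+zw&\text{on regular islands},\\0&\text{elsewhere},\end{cases}\qquad\mu(z)=\mathbb E_0Y(0).$$
The function $\mu$ is the fraction of the spins that follows a wave of energy $z$. Averaging over the points of each island and diagonalizing $H_I$,
$$\mu(z)=P_0(0\in B(t))+\int_{(0,\infty)}\frac{\omega}{\omega-z}\,\rho(d\omega).\tag{12}$$
Here $\rho$ is a positive measure, whose mass is the probability that the origin lies in a regular anchored island. In an unanchored island the constant function is a zero mode, and it does not contribute.

**Lemma 4.** *The probability of lying in an irregular island is negligible. Moreover*
$$\mu(z)=\theta(r)+o(1),\qquad \operatorname{Im}\mu(z)=\frac{\pi\theta'(r)+o(1)}{s}.$$

*Proof.* Since $Y$ is local, we may work in $\mathbb R^d$. By (F3), replacing $B(t)$ by the infinite $t$-cluster has a negligible effect.

Up to negligible probability, the ball of radius $2L_1$ contains at most $L_1^{d+1}$ points, and the finite $t$-clusters meeting it have diameter at most $\ln^3s$. If the island of the origin is then irregular, it contains a self-avoiding path in this ball with at least $c\ln s$ resonant bonds. By the Mecke formula, the ball contains $k$ resonant bonds without a cycle with probability at most $C_k(\Delta L_1^d)^k$, for each fixed $k$. This proves the first claim.

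Let $K(\omega)=\operatorname{Im}[\omega/(\omega-z)]$. Then
$$0\le K\le Cs,\qquad\int_0^\infty K(\omega)\frac{d\omega}\omega=\pi-\arg z.\tag{13}$$
We split $\operatorname{Im}\mu=\int K\,d\rho$ according to the number of resonant bonds touching the island.

*Three or more bonds.* Three bonds form a forest or a triangle. Two shells of radius $r$ and thickness $2\Delta$, with centres about $r$ apart, intersect in a volume $O(\Delta^2)$. In both cases the probability is therefore at most $\Pi\Delta^3$. The contribution is at most $\Pi s\Delta^3=o(1/s)$.

*Two bonds.* Let their lengths be $u_1,u_2$. The expected number of such pairs near the origin is at most $\Pi\,du_1du_2$. Each nonzero eigenvalue of $H_I$ has the form $e^{-su_1}\phi(u_2-u_1)$. Here $\phi$ belongs to a list of at most $\Pi$ functions, fixed by the cluster sizes and the pattern of the bonds. Integrating first over $u_1$ at fixed $u_2-u_1$, (13) bounds the contribution by $\Pi\Delta/s=o(1/s)$.

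*One bond.* If the island is anchored, it is a single $t$-cluster of $m\le\Pi$ points. Its eigenvalue is $e^{-su}/m$, where $u$ is the length of the bond. Let $p_m(u)\,du$ be the probability that the origin lies in such a regular island.

By the Mecke formula, $p_m(u)$ is an integral over the inner end $x$ of the bond and over its direction $\hat e$, with a point inserted at $x+u\hat e$. The inner end is either the origin or an inserted point within $L_1$ of it. Move the outer end to $x+r\hat e$. This changes neither the $t$-graph nor the $(r+\Delta)$-graph, unless some point other than $x$ lies at distance $r+O(\Delta)$ from it. Hence $p_m(u)=p_m(r)+O(\Pi\Delta)$.

The origin lies in an anchored island exactly when $C_{r+\Delta}$ is infinite and $C_{r-\Delta}$ is finite. Therefore
$$\sum_m\int p_m(u)\,du=\theta(r+\Delta)-\theta(r-\Delta)+O(\Pi\Delta^2),$$
and $\sum_mp_m(r)=\theta'(r)+o(1)$. Since $s\Delta\gg\ln m$, (13) gives
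$$\sum_m\int p_m(u)\,K(e^{-su}/m)\,du=\frac{\pi\theta'(r)+o(1)}s .$$
This is the stated value of $\operatorname{Im}\mu$.

Finally, $\rho$ has mass $O(\Delta)$, and $|\omega/(\omega-z)|^2\le4+CsK(\omega)$. By Cauchy–Schwarz the integral in (12) is $O(\Delta^{1/2})$. ∎

**Lemma 5.** *On the torus, $g(z)=\langle e_q,(H-z)^{-1}e_q\rangle$ satisfies*
$$g(z)=\frac{\mu(z)^2}{\Phi-z\mu(z)}+\frac{\mu(z)-1}{z}+\frac{\text{negligible}}{\omega_0}.\tag{14}$$

*Proof.* Let $\varphi$ be any function, possibly random, and put $\|\varphi\|_*^2=\|\varphi\|^2+\mathcal E(\varphi)/\omega_0$. In this proof, $\approx$ means equality up to a negligible multiple of $\|\varphi\|_*$.

*Averaging.* Put $M(\varphi)=\mathbb E[n^{-d}\sum_i\bar\varphi_ie_q(o_i);\text{ good}]$. We claim that
$$\langle\varphi^\flat,Ye_q\rangle\approx\mu M(\varphi),\qquad\langle\varphi,1_Be_q\rangle\approx\theta_BM(\varphi).\tag{15}$$
The variables $Y_i=L^{-d}\sum_{x\in Q_i}Y(x)$ have mean $\mu$ and a bounded range of dependence in $i$. Their variance is at most a power of $s$. Their averages over blocks of $k^d$ cubes thus differ from $\mu$ by $\tilde O(k^{-d/2})$ in root mean square. By (7), $\bar\varphi_ie_q(o_i)$ differs from its own block averages by $\tilde O(kq)\|\varphi\|_*$ in root mean square. The choice $k\simeq q^{-1/2}$ proves the first relation. The second follows in the same way, after using (7) to replace $\varphi$ by $\varphi^\flat$ on $B$.

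*The islands.* Pick a point $x_I$ in each regular island. Let $\tilde w=e_q(x_I)w$ on $I$, and $\tilde w=0$ off the regular islands. We claim that
$$\langle\varphi,(H-z)\tilde w-e_q\rangle\approx-\langle\varphi^\flat,Ye_q\rangle.\tag{16}$$
First, $|zw|\le Cs|I|^{1/2}$. The currents $J\nabla w$ in resonant bonds are at most $2\sum_I|1+zw|$, by the level-set argument used for (9). Both are bounded by a power of $s$.

Write $\langle\varphi,H\tilde w\rangle$ as a sum over bonds. Dropping the bonds longer than $r+\Delta$ costs at most $L^Ce^{-s\Delta}\|\varphi\|$. We may also drop the irregular islands, by Lemma 4, and replace $e_q$ by $e_q(x_I)$ on $I$. Let $\varphi_I=\varphi^\flat(x_I)$, and make three replacements.

- On $I$, freeze $\varphi$ at one point of each $t$-cluster, and write the result as $\varphi_I+\psi$.
- At the outer ends of the resonant bonds of $I$, replace $\varphi$ by $\varphi_I$.
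- In the term $\langle\varphi,1_{B(t)}e_q\rangle$, replace $\varphi$ by $\varphi^\flat$.

Since $J(t)=\omega_0e^{s\Delta}$, (7) shows that each replacement changes $\varphi$ by at most $L^Ce^{-s\Delta/2}\|\varphi\|_*$ in root mean square. The change multiplies only $1$, $zw$ or a current, so its effect is negligible.

The equation $(H_I-z)w=1$, tested against $\psi$, now cancels all terms containing $\psi$. What remains from $I$ is $-\bar\varphi_Ie_q(x_I)\sum_I(1+zw)$. Restoring $\varphi^\flat(x)$ and $e_q(x)$ has a negligible cost, and (16) follows.

*The approximate solution.* Set
$$u=Uv+(1+zU)\tilde w,\qquad U=\frac{\mu}{\Phi-z\mu}.$$
By (12), $\operatorname{Im}(z\mu)\ge P_0(0\in B(t))\operatorname{Im}z$, so $|U|\le Cs/\omega_0$. Lemma 2, (15) and (16) give
$$\langle\varphi,(H-z)u-e_q\rangle\approx[U\Phi-(1+zU)\mu]\,M(\varphi)=0 .$$
Take $\varphi=(H-\bar z)^{-1}e_q$, for which $\|\varphi\|_*\le Cs/\omega_0$. The left side is then $\langle e_q,u\rangle-g(z)$. Up to negligible terms, $\langle e_q,v\rangle=1$ and $z\langle e_q,\tilde w\rangle=\mu-1$. Hence $g=U+(1+zU)(\mu-1)/z$ with the stated error, which is (14). ∎

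*Proof of Theorem 1.* By Lemmas 3 and 4 and the intermediate value theorem, there is an energy $\omega_q=(1+o(1))Dq^2/\theta(r)$ such that
$$\omega_q\operatorname{Re}\mu\big(\omega_q(1+i/s)\big)=\Phi .$$
Take $\Omega=\omega_q$. The function $s[\mu(z)-\mu(\omega_q(1+i/s))]$ is analytic in $\zeta$ and vanishes at $\zeta=i$. By Lemma 4 its imaginary part tends to zero locally uniformly, and therefore so does the function itself. Thus
$$\Phi-z\mu(z)=-\frac{\omega_q}{s}\big[\theta(r)\zeta+i\pi\theta'(r)+o(1)\big].$$
Inserting this in (14),
$$\frac{\omega_q}s\,g(z)=-\frac{\theta(r)}{\zeta+i\pi\theta'(r)/\theta(r)}+o(1).$$
The left side is the Stieltjes transform of the spectral measure in the variable $s(\omega/\omega_q-1)$. The right side is that of a Lorentzian of weight $\theta$ and half width $\pi\theta'/\theta$. This proves (5) on the torus.

To pass to $\mathbb R^d$, take a compactly supported Lipschitz function of $s(\omega/\omega_q-1)$. As a function of $y=e^{-\omega/\omega_q}\in[0,1]$, it has Lipschitz constant $O(s)$. Its Bernstein polynomial of degree $k\simeq L^{1/4}$ approximates it to within $O(s/\sqrt k)=o(1)$, and the coefficients have total modulus $O(3^k)$. By (2) and (6), the integrals of this polynomial in the two systems differ by $O(3^kk/(\omega_qR))=o(1)$. ∎

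*Proof of Theorem 2.* Let $\tau$ now be an exponential time of rate $\epsilon=e^{-st}$. By (2),
$$\int\frac{\epsilon}{\omega+\epsilon}A_q(d\omega)=\mathbb E_0\,e_q(X_\tau).\tag{17}$$
Almost surely no bond has length exactly $t$. If $C_t$ is finite, then as $s\to\infty$ the walk mixes in $C_t$ long before time $\tau$ and leaves it long after. So $X_\tau$ becomes uniform on $C_t$. Averaging over the position of the origin in its cluster, this event contributes $F_q(t)+o(1)$ to (17), uniformly in $q$.

Suppose $t>r_c$. We show that the event $|C_t|=\infty$ contributes $o(1)$. Take an auxiliary wave number $k$ with $Dk^2=\beta\epsilon$, where $\beta>0$ is fixed. By Theorem 1, $A_k$ has weight $\theta(t)+o(1)$ at energy $(1+o(1))\beta\epsilon/\theta(t)$.

For $t'>t$, let $f$ be the average of $e_k$ over each finite $t'$-cluster, and zero on the infinite one. Then $\langle f,e_k\rangle=\|f\|^2\to1-\theta(t')$ and $\mathcal E(f)\le Ce^{-st'}$. Hence $A_k$ has weight at least $1-\theta(t')-o(1)$ at energies $o(\epsilon)$. Letting $t'\downarrow t$ accounts for all the weight. From (17) we obtain
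$$\mathbb E_0\big[e_k(X_\tau);\,|C_t|=\infty\big]\to\frac{\theta(t)^2}{\theta(t)+\beta}.$$
By isotropy and Lévy's continuity theorem, on this event $X_\tau\sqrt{\epsilon/D}$ converges to a law with no atom at the origin. Our assumption on $r(q)$ gives $q\sqrt{D/\epsilon}\to\infty$, so $q|X_\tau|\to\infty$ in probability. The angular average of $e_q(X_\tau)$ then tends to zero.

Thus (17) equals $F_q(t)+o(1)$. For $t_1<t_2$, uniformly in $q$,
$$|F_q(t_1)-F_q(t_2)|\le P_0(|C_{t_1}|<\infty,\ C_{t_1}\ne C_{t_2}).$$
As $t_1\uparrow t$ and $t_2\downarrow t$, this bound tends to $0$ if $t\neq r_c$, and to $\theta(r_c)$ if $t=r_c$. The kernel in (17) is a step function on the scale $s^{-1}\ln\omega$. Applying (17) at $t_1$ and $t_2$ therefore proves the first claim.

If $q\ge e^{-o(s)}$, the first claim holds for every $t\ne r_c$. The second claim follows from the last bound, together with $F_q(t)\to1$ as $t\to0$ and $F_q(t)\to0$ as $t\to\infty$, both uniformly in $q$. ∎

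We can now compare with earlier work. The confinement of magnons to the zone centre, observed in [1], is proved for this model and made quantitative. A line of weight $Z$, with $\theta(r_c)<Z<1$, requires
$$\ln\frac1q=\frac s2\big[\theta^{-1}(Z)-r_c\big]+o(s).$$
In three dimensions $s$ grows as the inverse cube root of the concentration. The corresponding wavelength is thus exponentially larger than the percolation length of [7], which is a power of $s$. Waves may propagate at that shorter scale, but by Theorem 2 a narrow line there carries a weight of at most $\theta(r_c)+o(1)$.

A stiffness read from the peak position, as in [1], equals $D/\theta(r)$ in our limit. It decreases with $q$ as more clusters join the wave.

The damping is resonant absorption by clusters attached through a single bond. The ratio $\Gamma_q/\omega_q$ stays of order $1/s$ while $q$ varies by an exponentially large factor, whereas a $q^5$ width would make it proportional to $q^3$. This does not conflict with [2,4], where $q\to0$ at fixed $s$.

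The theorems are asymptotic statements at zero temperature, for Poisson positions and purely exponential couplings. They do not give numerical values for the first-principles couplings of Ga$_{1-x}$Mn$_x$As.

In summary, at strong dilution the weight, energy and width of the magnon line are fixed by the stiffness $D$ and by a single geometric function, the percolation probability. The spectrum outside the line is that of the finite clusters. Simulations with short-ranged couplings could test Eqs. (4) and (5) by measuring the weight of the peak together with its position and width.

---

[1] G. Bouzerar, Europhys. Lett. **79**, 57007 (2007); arXiv:cond-mat/0610465.

[2] S. L. Ginzburg, I. Ya. Korenblit and E. F. Shender, Sov. Phys. JETP **37**, 1141 (1973).

[3] I. Ya. Korenblit and E. F. Shender, Sov. Phys. JETP **44**, 819 (1976); Usp. Fiz. Nauk **126**, 233 (1978).

[4] A. Chakraborty and G. Bouzerar, J. Magn. Magn. Mater. **381**, 50 (2015).

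[5] A. Chakraborty, P. Wenk and J. Schliemann, Eur. Phys. J. B **88**, 64 (2015).

[6] I. Turek, J. Kudrnovský and V. Drchal, arXiv:1611.06691.

[7] A. Amir, J. J. Krich, V. Vitelli, Y. Oreg and Y. Imry, Phys. Rev. X **3**, 021017 (2013).

[8] A. Faggionato, H. Schulz-Baldes and D. Spehner, Commun. Math. Phys. **263**, 21 (2006).

[9] A. Faggionato, arXiv:2301.06318.

[10] S. Kirkpatrick, Rev. Mod. Phys. **45**, 574 (1973).

[11] V. V. Zhikov, Sb. Math. **191**, 973 (2000); M. Cherdantsev, K. Cherednichenko and I. Velčić, arXiv:1712.00333.

[12] A. Gloria and F. Otto, Ann. Probab. **39**, 779 (2011); J.-C. Mourrat, Ann. Inst. H. Poincaré Probab. Stat. **47**, 294 (2011).

[13] C. M. Newman and D. L. Stein, Ann. Inst. H. Poincaré Probab. Stat. **31**, 249 (1995).

[14] M. Penrose, *Random Geometric Graphs* (Oxford University Press, 2003), Chapters 9 and 10; see also M. D. Penrose and A. Pisztora, Adv. Appl. Probab. **28**, 29 (1996).

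[15] G. Last, M. D. Penrose and S. Zuyev, Ann. Appl. Probab. **27**, 1678 (2017); corrected version arXiv:1601.04945, Theorem 3.2.

[16] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chapters 4 and 18.
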